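\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Slab states and the slowest relaxation on the first-order phase transition line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the random-cluster representation and Gaussian domination, we prove lower bounds on relaxation times of the three-dimensional kinetic Ising model along its first-order phase transition (1st-PT) line. We consider the time $\tau_{\rm eq}$ at which the absolute magnetization of a periodic lattice of size $L$ reaches its equilibrium value. At every temperature below $T_{\rm c}$, the decay time of the distribution of $\tau_{\rm eq}$ after a random start, and the average of $\tau_{\rm eq}$ from the slowest start, are at least $c(L/\ln L)^4$. Their dynamic exponent is therefore at least $4$, above the value $3.757$ fitted in simulations to the average after a random start. For $k_{\rm B}T<2J/\ln3$ both times are at least ${\rm e}^{cL}$, so that they obey no power law. The same bounds hold for the longest autocorrelation time among observables that are even under spin reversal. The slow relaxation is caused by slab states with two nearly independent interfaces. The average after a random start also depends on the probability of forming a slab, which we do not determine.
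\end{abstract}
\maketitle

\section{Introduction}

Relaxation slows down with growing system size both at a critical point (CP) and at a first-order phase transition (1st-PT). At the CP it is described by one dynamic exponent, $\tau\sim L^z$~\cite{HH}. On a 1st-PT line several time scales coexist. The tunneling time between the two ordered Ising phases grows as ${\rm e}^{cL^2}$ in three dimensions~\cite{Pis,Bod05}. Tunneling is irrelevant for observables that do not distinguish the phases, such as the absolute magnetization $|m|$, and much less is known about their relaxation.

Li \emph{et al.}~\cite{Li} simulated the equilibration of $|m|$ under Metropolis dynamics. From random initial configurations they found an average equilibration time proportional to $L^z$, with $z=3.757\pm0.057$ at $T=4.2$ for $40\le L\le100$, against $z=2.000\pm0.012$ at $T_{\rm c}\approx4.51$. They concluded that dynamic scaling extends along the whole 1st-PT line, and explained the ultra-slow relaxation by the double well of the free energy. Later simulations showed that the equilibration time is very broadly distributed~\cite{Follow}.

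A geometric mechanism for slow relaxation is known from simulations and heuristic arguments~\cite{Lip,SKR}. A quench can end in a stripe or slab whose two interfaces wrap around the lattice and must meet before equilibrium is reached. A rough interface of area $L^2$ has a diffusion constant of order $L^{-2}$, which suggests a lifetime $L^4$. Below the roughening temperature $T_{\rm R}\approx2.45$~\cite{HMP} it moves by nucleating new layers, which suggests ${\rm e}^{cL}$. Neither the mechanism nor these predictions are new here.

The rigorous results are weaker. Masaoka, Soejima and Watanabe~\cite{MSW} bounded the relaxation time below by $c(L/\ln L)^2$ for $T\le T_{\rm c}$, without separating off the tunneling mode. Bodineau and Martinelli~\cite{BM} used test functions to study shrinking droplets under plus boundary conditions. Fast relaxation is known from ordered initial states~\cite{GS} and, in two dimensions, from strongly biased ones~\cite{GSly}. Gheissari and Sinclair~\cite[Remark 1.3]{GS} stated the expectation that, at very low temperature in three dimensions, slabs make even the dynamics restricted to one phase exponentially slow. We know of no earlier proof of either predicted lifetime.

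In this study, we prove the lower bound $c(L/\ln L)^4$ on the entire 1st-PT line, and the lower bound ${\rm e}^{cL}$ for $T<2/\ln3\approx1.82$. The bounds apply to the tail of the equilibration time after a random start, and to its average from the slowest start. They do not give the asymptotics of the average after a random start, which is the statistic fitted in Ref.~\cite{Li}. The main step is to show that the weight of a slab state factorizes, up to constants, into the weights of two single interfaces, although the slab itself has exponentially small probability.

Section II defines the model and collects the equilibrium estimates. Sections III and IV treat the equilibration time and the autocorrelation time. Section V summarizes the results and states what remains open.

\section{Kinetic Ising model and its cluster representation}

\subsection{Dynamics and relaxation times}

The spins $s_x=\pm1$ occupy the periodic lattice $(\mathbb Z/L\mathbb Z)^3$, with $L$ even and $N=L^3$. The energy and the magnetization are
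\begin{equation}
E=-J\sum_{\langle xy\rangle}s_xs_y-H\sum_xs_x,\qquad m=\frac1N\sum_xs_x .
\end{equation}
We set $J=k_{\rm B}=1$ and $\beta=1/T$, and fix $0<T<T_{\rm c}$. The spontaneous magnetization is $m^*>0$. The Gibbs distribution is $\pi_H$, with average $\langle\cdot\rangle_H$. Put $T_0=2/\ln3$.

In one step a uniformly chosen spin $x$ is flipped with probability $q_x(s)=\min(1,{\rm e}^{-\beta\Delta E})$, which turns $s$ into $s^x$. Only detailed balance and $q_x\le1$ will be used. Time is counted in sweeps of $N$ steps.

Let $\mu$ and $\sigma$ be the equilibrium mean and standard deviation of $|m|$. Following Ref.~\cite{Li}, $\tau_{\rm eq}$ is the first sweep at which $|m|\in(\mu-\sigma,\mu+\sigma)$. Write $\bar\tau_{\rm eq}(s)$ for its average from the initial configuration $s$, and $P_{\rm rand}$ for the dynamics started from independent unbiased spins. We study
\begin{equation}
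\tau_{\max}=\max_s\bar\tau_{\rm eq}(s),\qquad
\tau_{\rm tail}=\liminf_{t\to\infty}\frac{t}{-\ln P_{\rm rand}(\tau_{\rm eq}>t)} .
\end{equation}

Below, $L$ is large, and $c,C$ are positive constants independent of $L$ that may change from line to line. The sign $\asymp$ means equality up to such constants. Distances and diameters are in the maximum norm, and $\Lambda_r(x)$ is the cube of radius $r$ around $x$. A \emph{layer} is a plane of fixed height $x_3$, and a \emph{slab} is a set of consecutive layers.

\subsection{Periodic and antiperiodic ensembles}

At $H=0$, declare each edge between equal spins open with probability $p=1-{\rm e}^{-2\beta}$, independently, and close all other edges. Let $\PP$ be the joint law of the spins $s$ and the edge configuration $\omega$. The marginal $\phi$ of $\omega$ is the random-cluster measure with cluster weight $2$. Given $\omega$, the open clusters carry independent unbiased signs. We use the domain Markov property, monotonicity in the boundary condition, and the fact that an edge is open with conditional probability between $\tanh\beta$ and $p$, whatever the other edges are~\cite{Grim}.

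Let $\PP^a$ be the analogous law with antiperiodic boundary conditions in the vertical direction. We regard the height as an arbitrary integer, with $\omega$ periodic and $s_{x+Le_3}=-s_x$. Then open edges join equal spins, and $\PP^a$ is invariant under translations. Its edge marginal is $\phi(\cdot\,|\,\mathcal A)$, where $\mathcal A$ is the event that no open cycle has odd vertical winding. Given $\omega$, each cluster of the torus again has two colorings, chosen independently and without bias.

If some slab is not crossed vertically by an open path, then $\mathcal A$ holds. Closing the vertical edges between two adjacent layers therefore shows that
\begin{equation}
\Delta:=\phi(\mathcal A)\ge{\rm e}^{-2\beta L^2}. \label{Delta}
\end{equation}

We use two known inequalities. The first is the exponential mixing of Duminil-Copin, Goswami and Raoufi~\cite[Theorem 1.3 and Corollary 1.4]{DGR}: for an edge $e$ at the center of a cube of radius $r$, the wired and free measures satisfy
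\begin{equation}
\phi^1_{\Lambda_r}(e\text{ open})-\phi^0_{\Lambda_r}(e\text{ open})\le C{\rm e}^{-cr}. \label{mix}
\end{equation}
The second is the Gaussian domination of Fr\"ohlich, Simon and Spencer~\cite[Theorem 2.1]{FSS}. It allows vector spins with an arbitrary single-site weight, so it applies with each vertical column regarded as one spin. For real numbers $g_e$ on the oriented \emph{horizontal} edges of one period, and with $\nabla_es$ the spin difference along $e$, it gives
\begin{equation}
\EE^a\exp\Big(\sum_eg_e\nabla_es\Big)\le\exp\Big(\frac1{2\beta}\sum_eg_e^2\Big). \label{GD}
\end{equation}
Jiang and Lang~\cite{JL} recently used this inequality for antiperiodic columns to exclude roughening in dimensions $d\ge4$.

A \emph{contour} of a layer is a connected component of the dual edges that separate unequal spins in that layer. With plus spins on the left, every contour is traversed by a closed trail. There are at most $4L^23^r$ trails of $r$ edges in a layer. By Eq.~\eqref{GD} with $g_e=\pm2\beta$, prescribed nonzero spin differences on $r$ horizontal edges have probability at most ${\rm e}^{-2\beta r}$. Hence
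\begin{equation}
\PP^a(\text{each of $n$ given layers has a contour with at least $r$ edges})\le\big[4L^2(3{\rm e}^{-2\beta})^r\big]^n. \label{Peierls}
\end{equation}
Note that $3{\rm e}^{-2\beta}<1$ exactly when $T<T_0$.

If all contours of a layer have fewer than $r\le L/4$ edges, the usual Peierls picture applies. The sites outside all contours form a connected \emph{sea} of equal spins, and every path of the opposite spin has diameter less than $r$. By following a row or column and going around the contours that it meets, one finds a closed path in the sea that winds once in that direction and stays within distance $r$ of the row or column.

\subsection{Coarse graining}

Let $K=\lceil C_0\ln^2L\rceil$, with $C_0$ chosen in Lemma~\ref{mixed}, and let $\epsilon=1/200$. A site $x$ is \emph{good} if the restriction of $\omega$ to $\Lambda_{2K}(x)$ has the following properties, and \emph{bad} otherwise.
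\begin{enumerate}
\item[(G1)] Exactly one cluster, denoted by $C_x$, has diameter at least $K$.
\item[(G2)] $C_x$ contains at least a fraction $(1-\epsilon)m^*$ of $\Lambda_K(x)$. Clusters of diameter greater than $r_0$ together contain at most a fraction $(1+\epsilon)m^*$ of it.
\item[(G3)] (Required only if $T<T_0$.) In the layer of $x$, both $4K\times2K$ rectangles centered at $x$ are crossed the long way by open paths within that layer.
\end{enumerate}
For a suitable constant $r_0$, and for every boundary condition $\xi$,
\begin{equation}
\phi^\xi_{\Lambda_{4K}(x)}(x\text{ is bad})\le{\rm e}^{-cK}. \label{Pisztora}
\end{equation}
For (G1) and (G2) this is Pisztora's estimate~\cite[Theorems 1.2 and 3.1]{Pis}, which holds at all $T<T_{\rm c}$ by Bodineau's results~\cite{Bod05,Bod06}. For (G3), the edges of a layer dominate independent percolation of density $\tanh\beta>1/2$, whose rectangle crossings fail with exponentially small probability~\cite{Kesten}.

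The \emph{label} $\ell(x)$ is the spin of $C_x$ if $x$ is good, and zero otherwise. If $x$ is good and $y\in\Lambda_K(x)$ lies in a cluster of diameter at least $K$, then $y\in C_x$, because this diameter is already attained within $\Lambda_K(y)$. In particular, neighboring good sites have intersecting clusters and equal labels. A layer is \emph{clean} if all its sites are good, in which case they share one label. It is \emph{mixed} if it contains both labels $+1$ and $-1$.

For a set $U$, let $n(U)$ be the largest number of bad sites in $U$ at mutual distances greater than $8K$ on the torus. Then $U$ has at most $(17K)^3n(U)$ bad sites, and they lie in at most $17Kn(U)$ layers.

Let $m_K(x)$ be the mean spin in $\Lambda_K(x)$. Call $x$ \emph{typical} if it is good and $|m_K(x)-m^*\ell(x)|\le m^*/50$. Let $\mathcal N$ count the sites of the torus that are not typical.

\begin{lemma}\label{bulk}
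Given the edges outside $\bigcup_{x\in U}\Lambda_{4K}(x)$, the $\phi$-probability that $n(U)\ge n$ is at most ${\rm e}^{-cKn}$. Moreover $\PP(\mathcal N=0)\to1$, and for $b\ge1$,
\begin{equation}
\PP(\mathcal N\ge b)\le2{\rm e}^{-cb/K^2},\qquad \PP^a(\mathcal N\ge b)\le2{\rm e}^{2\beta L^2-cb/K^2}. \label{count}
\end{equation}
\end{lemma}
\begin{proof}
Sites at distances greater than $8K$ have disjoint cubes $\Lambda_{4K}$. By Eq.~\eqref{Pisztora} and the Markov property, the first probability is at most $(L^3{\rm e}^{-cK})^n$, and $K\gg\ln L$.

Next condition, in either ensemble, on $\omega$ and on the signs of all clusters of diameter greater than $r_0$. This determines the labels. At a good site these clusters contribute $m^*\ell(x)$ to $m_K(x)$, up to $3\epsilon m^*$. The other clusters have bounded size and independent signs. By Hoeffding's inequality their contribution exceeds $\epsilon m^*$ in modulus with probability at most ${\rm e}^{-cK^3}$, independently for sites at distances greater than $8K$.

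A union bound gives $\PP(\mathcal N=0)\to1$. If $\mathcal N\ge b$, there are $b/[2(17K)^3]$ such separated sites that are all bad, or all good and not typical. This proves Eq.~\eqref{count}, where Eq.~\eqref{Delta} accounts for the conditioning on $\mathcal A$.
\end{proof}

\section{Equilibration time on the 1st-PT line}

Define
\begin{equation}
t_L=\begin{cases}c\,(L/\ln L)^4,&T_0\le T<T_{\rm c},\\ {\rm e}^{cL},&0<T<T_0.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Fix $0<T<T_{\rm c}$ and $B\ge0$. There is $c>0$ such that the following holds for all large even $L$ and all $|H|\le B/L^3$. For some initial distribution $\rho$ and all integers $t\ge0$,
\begin{equation}
P_\rho(\tau_{\rm eq}>t)\ge{\rm e}^{-t/t_L},\qquad P_{\rm rand}(\tau_{\rm eq}>t)\ge2^{-N}{\rm e}^{-t/t_L}. \label{tails}
\end{equation}
In particular, $\tau_{\max}\ge t_L$ and $\tau_{\rm tail}\ge t_L$.
\end{theorem}

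We first reduce the theorem to the construction of a test function. We then localize one interface, decouple two interfaces, and build the test function from their heights.

\subsection{Variational bound}

Let $\Omega=\{s:|m|\le0.9m^*\}$, write $u_+=\max(u,0)$, and put
\begin{equation}
\mathcal D(f)=\sum_x\big\langle(f(s)-f(s^x))_+^2\big\rangle_0 .
\end{equation}

\begin{lemma}\label{var}
Theorem~\ref{main} holds if there is a nonzero $f\ge0$, supported in $\Omega$, with $\mathcal D(f)\le(C/t_L)\langle f^2\rangle_0$.
\end{lemma}
\begin{proof}
When $\mathcal N=0$, all labels agree and $\big||m|-m^*\big|\le m^*/50$. Since ${\rm e}^{-2\beta B}\le\pi_H/\pi_0\le{\rm e}^{2\beta B}$, this bound on $|m|$ has $\pi_H$-probability tending to one. Thus $\mu-\sigma>0.9m^*$, and the system has not equilibrated as long as it stays in $\Omega$.

Normalize $\langle f^2\rangle_H=1$ and set $\rho=f^2\pi_H$. Let $P_\Omega$ be the one-step transition operator killed on leaving $\Omega$. By detailed balance it is self-adjoint, and $\langle fP_\Omega f\rangle_H=1-\lambda/N$, where
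\[
\lambda=\sum_x\big\langle q_x(f(s)-f(s^x))_+^2\big\rangle_H\le{\rm e}^{4\beta B}\,\mathcal D(f)/\langle f^2\rangle_0 .
\]
Let $(X_j)$ be the stationary chain, and let $S$ be the event that it stays in $\Omega$ for $n=Nt$ steps. Reversibility and $2uv\le u^2+v^2$ give
\[
P_\rho(\tau_{\rm eq}>t)\ge E[f(X_0)^2;S]\ge E[f(X_0)f(X_n);S]=\langle fP_\Omega^nf\rangle_H .
\]
Since $n$ is even, Jensen's inequality for the spectral measure of $f$ bounds the last term below by $(1-\lambda/N)^n\ge{\rm e}^{-2\lambda t}$. Decreasing $c$ gives the first bound in Eq.~\eqref{tails}. The second follows because the uniform distribution is at least $2^{-N}\rho$. Summing the first bound over $t$ gives $\tau_{\max}\ge t_L$.
\end{proof}

\subsection{Localization of one interface}

This subsection concerns $\PP^a$. Put $w=\lfloor L/1000\rfloor$ and $\theta=\lfloor w/(100K)\rfloor$. Let $\delta={\rm e}^{-cL/\ln L}$ if $T\ge T_0$, and $\delta={\rm e}^{-cL}$ if $T<T_0$.

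\begin{lemma}\label{mixed}
With probability at least $1-\delta$, at most $w/2$ layers of a period are mixed.
\end{lemma}
\begin{proof}
Let $T\ge T_0$. If more than $w/2$ layers are mixed, we can select $n=\lceil w/(10K)\rceil$ of them at mutual distances greater than $2K$. Given the labels, all good sites are typical with probability at least $1/2$, by the proof of Lemma~\ref{bulk}. In that case the selected layers contain pairs $x_i,y_i$ such that
\[
X=\sum_{i=1}^n\big[m_K(x_i)-m_K(y_i)\big]\ge nm^* .
\]
Fix these pairs. The effective resistance between two sites of a layer is at most $C\ln L$. Hence $s_{x_i}-s_{y_i}=\sum_eg_e\nabla_es$ for a flow in that layer with $\sum_eg_e^2\le C\ln L$. Average this identity over the translations in $\Lambda_K(0)$. The averaged flow is spread over $2K+1$ layers, so its squared norm is at most $C\ln L/K$. Different pairs use disjoint layers. Equation~\eqref{GD} and the exponential Markov inequality now give
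\[
\PP^a(X\ge nm^*)\le\exp(-cnK/\ln L),
\]
with $c$ independent of $C_0$. There are at most $L^{5n}$ choices of pairs. For $C_0$ large, twice the sum over these choices is at most ${\rm e}^{-cL/\ln L}$.

Let $T<T_0$, and take $C_0=1$. By (G3), a mixed layer contains a plus path and a minus path of diameter at least $K$. It therefore has a contour with at least $K$ edges. By Eq.~\eqref{Peierls}, this occurs in more than $w/2$ layers with probability at most $[4L^3(3{\rm e}^{-2\beta})^K]^{w/2}\le{\rm e}^{-L}$.
\end{proof}

Gaussian domination does not detect thin protrusions of the interface. We remove them by cutting along two layers, as in the minimal-section method of Ref.~\cite{BIV}.

\begin{lemma}\label{cut}
Let $j<k\le j+L-K$ and $\alpha=\pm1$. Let $a$ count the sites in layers $j$ and $k$ whose label is not $\alpha$, and let $U$ be the slab $j+5K\le x_3\le k-5K$. Then, for $a_0\ge1$,
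\begin{equation}
\PP^a\big(a\le a_0,\ n(U)\ge n\big)\le L^{3a_0}{\rm e}^{-cKn}.
\end{equation}
\end{lemma}
\begin{proof}
Close the upward edge at every site of layer $k$ whose label is not $\alpha$. Close the downward edge at every site of layer $j+L$ whose label is not $-\alpha$. This affects at most $a$ edges and leaves $n(U)$ unchanged.

Afterwards no open path crosses the slab $k\le x_3\le j+L$. Indeed, a shortest crossing would begin at a site labeled $\alpha$ and end at a site labeled $-\alpha$. Its diameter is at least $K$, so the spins at its ends would equal these labels. This is impossible for an open path.

Let $D$ be the event that this slab is not crossed. There are at most $(2L^2+1)^{a_0}$ choices of the affected edges, and each modified edge costs a bounded factor under $\phi$. The probability in question is thus at most $L^{3a_0}\phi(D,\,n(U)\ge n)/\Delta$. The event $D$ depends only on edges outside the cubes $\Lambda_{4K}(x)$, $x\in U$. Lemma~\ref{bulk} and $\phi(D)\le\Delta$ finish the proof.
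\end{proof}

For an integer $k$, let $R_k$ be the slab $k+3w\le x_3\le k+L-3w$. Define
\begin{equation}
\mathcal L_k=\big\{\mathcal N\le L^{2.1},\ n(R_k)\le\theta,\ \text{all clean layers of $R_k$ have label }+1\big\}.
\end{equation}
On this event the interface lies within $3w$ of height $k$, and fewer than $w/4$ layers of $R_k$ are not clean.

\begin{lemma}\label{loc}
$\PP^a(\bigcup_k\mathcal L_k)\ge1-\delta$, after decreasing $c$ in $\delta$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{bulk}, \ref{mixed} and \ref{cut}, the following statements hold together with probability at least $1-\delta$. The last two hold for all $j,k,\alpha$ as in Lemma~\ref{cut}.
\begin{enumerate}
\item[(i)] $\mathcal N\le L^{2.1}$, and at most $w/2$ layers of a period are mixed.
\item[(ii)] If $a\le2L^{1.2}$, then $U$ has at most $L^{1.3}$ bad sites.
\item[(iii)] If $a\le2L^{0.4}$, then $n(U)\le\theta$.
\end{enumerate}
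For (iii) we used $K\theta\ge cL$.

By (i), any $w$ consecutive layers include an unmixed layer with at most $L^{1.2}$ bad sites. Give such a layer the common label of its good sites. Choose a sequence of such layers from some $j$ to $j+L$, with spacings between $K$ and $2w$. Its ends have opposite labels, so two consecutive members $j_0<j_1$ have opposite labels. Then $j_1$ and $j_0+L$ have equal labels. By (ii) there is a slab $U_1$ of at least $L-2w-10K$ layers with at most $L^{1.3}$ bad sites. Since $L^{1.3}<L^2$, some vertical column of $U_1$ consists of good sites.

Among the first $w$ layers of $U_1$ there is an unmixed layer with at most $L^{0.4}$ bad sites. The same holds for the last $w$ layers. Both have the label of the good column. By (iii) we obtain a slab $U_2\subset U_1$ of more than $L-6w$ layers with $n(U_2)\le\theta$. Its clean layers also have the label of the good column. A shift by $L$, if needed, makes this label $+1$.
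\end{proof}

\subsection{Decoupling of two interfaces}

Put $h=\lfloor L/8\rfloor$. We use the \emph{window} $W=\{|x_3|\le L/6\}$, the \emph{core} $Q=\{|x_3|\le h\}$, and the \emph{inner region} $\{|x_3|\le h+w\}$. The upper and lower \emph{buffers} are $\{h+w<\pm x_3\le h+2w\}$, and $V$ is their union. Define
\begin{equation}
\mathcal I=\big\{n(V)\le2\theta,\ \text{the clean layers have label $+1$ in the upper buffer and $-1$ in the lower one}\big\}.
\end{equation}
If $n(V)\le2\theta$, each buffer has a clean layer, and all but $CK^2L$ of its vertical columns consist of good sites.

On the periodic lattice, a prime denotes translation by $L/2$ in the vertical direction combined with spin reversal. Thus $\mathcal I\cap\mathcal I'$ describes a slab state, with plus phase from $W$ up to $W'$ and minus phase from $W'$ up to $W$.

The next lemma is a form of ratio mixing~\cite{Alex,DGR} adapted to this geometry.

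\begin{lemma}\label{ratio}
Uniformly in the edge configurations $\eta$ in $W$ and $\eta'$ in $W'$, we have $\phi(\eta,\eta')\asymp\phi(\eta)\phi(\eta')$.
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of the two slabs within distance $3K$ of the heights $\pm\lfloor L/4\rfloor$. Let $\zeta$ be the edge configuration in $\Sigma$, and $p_{\eta\eta'}$ its law given $\eta,\eta'$. Each such law is stochastically below the one obtained by opening every edge of both windows. In a monotone coupling with that law, a given edge of $\Sigma$ differs with probability at most ${\rm e}^{-cL}$, by Eq.~\eqref{mix}. All the laws $p_{\eta\eta'}$ are therefore within $o(1)$ of each other in total variation.

Call $\zeta$ regular if the central layers of both slabs are clean. By Lemma~\ref{bulk} this has probability $1-o(1)$ under each law. For regular $\zeta$, each slab is crossed by at most one cluster of $\zeta$.

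The edges outside $\Sigma$ form two regions, one containing $W$ and the other $W'$. For regular $\zeta$, at most two clusters of $\omega$ meet both regions. The number of clusters meeting only one region is determined by $\zeta$ and the edges of that region. The number meeting neither is determined by $\zeta$. Summing the random-cluster weight over the remaining edges gives
\[
\phi(\eta,\eta')\,p_{\eta\eta'}(\zeta)=\kappa\,\Psi(\eta,\zeta)\Psi'(\eta',\zeta),\qquad1\le\kappa\le4,
\]
for some functions $\Psi,\Psi'$.

Given a second pair $\xi,\xi'$, choose a regular $\zeta$ at which $p_{\eta\xi'}$, $p_{\xi\eta'}$ and $p_{\xi\xi'}$ are all within a factor $2$ of $p_{\eta\eta'}>0$. The total variation bound guarantees that one exists. Then $\phi(\eta,\eta')\phi(\xi,\xi')\asymp\phi(\eta,\xi')\phi(\xi,\eta')$. Summing over $\xi,\xi'$ proves the claim.
\end{proof}

\begin{lemma}\label{factor}
Let $g_1,g_2\ge0$ depend only on the edges in $W$ and the spins in the inner region. Then, uniformly in $g_1,g_2$,
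\begin{equation}
\EE\big[g_1\one_{\mathcal I}\,g_2'\one_{\mathcal I'}\big]\asymp\Delta^2\,\EE^a[g_1\one_{\mathcal I}]\,\EE^a[g_2\one_{\mathcal I}]. \label{fact}
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega_W$ be the restriction of $\omega$ to $W$, and suppose $n(V)\le2\theta$. A good column connects the clean layers of the upper buffer, so their clusters $C_x$ belong to one cluster $C^+$ of $\omega_W$. Define $C^-$ in the same way for the lower buffer. Let $\mathcal J=\{n(V)\le2\theta,\ C^+\ne C^-\}$. The event $\mathcal I$ says that $\mathcal J$ holds and that $C^\pm$ have spins $\pm1$.

An open path from the inner region to the top of $W$ passes through a clean layer, and hence belongs to $C^+$. A path to the bottom belongs to $C^-$. On $\mathcal J$, therefore, $W$ is not crossed and $\mathcal A$ holds. Moreover, every other cluster of $\omega_W$ that meets the inner region is a whole cluster of $\omega$, and has an independent unbiased sign. Given $\omega$ and the prescribed spins of $C^\pm$, the mean of $g_i$ is thus a function $\hat g_i(\omega_W)$, the same in both ensembles.

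Under $\PP^a$, the clusters $C^+$ and $C^-$ can be joined only by going once around the torus, which forces opposite spins. Their prescribed spins thus have conditional probability at least $1/4$, and
\[
\EE^a[g_i\one_{\mathcal I}]\asymp\phi(\hat g_i\one_{\mathcal J})/\Delta .
\]
Under $\PP$, on $\mathcal J\cap\mathcal J'$, neither window is crossed. Among the four distinguished clusters, only those with equal prescribed spins can then be joined. The prescribed spins have conditional probability at least $1/16$. The left side of Eq.~\eqref{fact} is therefore comparable to $\phi(\hat g_1\one_{\mathcal J}\,\hat g_2'\one_{\mathcal J'})$, and Lemma~\ref{ratio} applies.
\end{proof}

\subsection{The test function}

Let $\bar\ell$ be the mean label in the core. A \emph{height variable} is a function $Y$ of the spins in the inner region such that $|Y-\bar\ell|\le0.1$ on every event $\mathcal L_k$. Put
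\begin{equation}
\Gamma(s)=\sum_x\big[Y(s^x)-Y(s)\big]^2 .
\end{equation}

\begin{lemma}\label{test}
For every height variable there is a nonzero $f\ge0$, supported in $\Omega$, with
\begin{equation}
\mathcal D(f)\le C\,(\EE^a\Gamma+N\delta)\,\langle f^2\rangle_0 . \label{Rayleigh}
\end{equation}
\end{lemma}
\begin{proof}
Define
\begin{equation}
F=\one_{\mathcal I}\,(1-2|Y|)_+,\qquad\Phi=FF'\one_\Omega,\qquad f(s)=\sqrt{\EE[\Phi^2\,|\,s]}\,.
\end{equation}

\emph{One interface.} On $\mathcal L_k$ with $|k|\le w$, the event $\mathcal I$ holds and $|\bar\ell|\le0.1$, so $F\ge0.6$. The events $\mathcal L_k$ are translates of one another and have period $2L$ in $k$. A bounded number of translates of $[-w,w]$ covers this period. Lemma~\ref{loc} therefore gives
\begin{equation}
\EE^aF^2\ge c. \label{norm}
\end{equation}

Let $m_Q$ be the mean spin in the core, and set
\[
\mathcal B=\mathcal I\cap\{|Y|<1/2\}\cap\{n(V)>\theta\ \text{ or }\ |m_Q|>0.7m^*\}.
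\]
We claim that $\mathcal B$ is disjoint from every $\mathcal L_k$. On $\mathcal L_k\cap\{|Y|<1/2\}$ we have $|\bar\ell|<0.6$. Since $\mathcal N\le L^{2.1}$, also $|m_Q-m^*\bar\ell|\le0.03m^*$, and so $|m_Q|\le0.7m^*$. If a buffer were not contained in $R_k$ modulo $L$, all but $7w$ layers of the core would be clean with one common label, giving $|\bar\ell|>0.9$. Hence both buffers lie in $R_k$ modulo $L$, and $n(V)\le\theta$. This proves the claim, and $\PP^a(\mathcal B)\le\delta$.

\emph{Two interfaces.} On the periodic lattice let
\[
\mathcal X=(\mathcal B\cap\mathcal I')\cup(\mathcal I\cap\mathcal B')\cup\{\mathcal N>L^{2.1}\}.
\]
Lemma~\ref{factor} and Eqs.~\eqref{Delta} and \eqref{count} give $\PP(\mathcal X)\le C\delta\Delta^2$.

Suppose that $FF'>0$ and $\mathcal X$ does not hold. The two cores fill a fraction $1/2+o(1)$ of the lattice, and their mean spins have modulus at most $0.7m^*$. In the rest of the lattice, the mean spin has modulus at most $1.02m^*+o(1)$. Thus $|m|\le0.87m^*$, so $\Phi=FF'$. By Lemma~\ref{factor} and Eq.~\eqref{norm},
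\begin{equation}
\langle f^2\rangle_0\ge\EE[F^2F'^2]-\PP(\mathcal X)\ge c\Delta^2. \label{den}
\end{equation}

\emph{Effect of a flip.} Given $s$, the edges are independent. We can therefore couple an edge configuration $\omega$ for $s$ and an edge configuration $\tilde\omega$ for $s^x$ so that they differ only on the six edges at $x$. By Minkowski's inequality,
\[
\big(f(s)-f(s^x)\big)_+^2\le E\big[(\Phi(s,\omega)-\Phi(s^x,\tilde\omega))_+^2\big].
\]
The integrand vanishes unless $\Phi(s,\omega)>0$, and it is at most one on $\mathcal X$.

In the remaining case, $n(V)\le\theta$ before the flip. Only sites in $\Lambda_{2K}(x)$ can change their label, so $n(V)$ increases by at most one. Each buffer has a good column that is unaffected and fixes the label of its clean layers. Hence $\mathcal I$ still holds, and so does $\mathcal I'$. Also $s^x\in\Omega$. Consequently $\Phi$ changes by at most twice the change of $Y$ or $Y'$, of which at most one is affected. Summing over $x$ and using Lemma~\ref{factor},
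\[
\mathcal D(f)\le4\,\EE\big[\one_{\mathcal I}\one_{\mathcal I'}(\Gamma+\Gamma')\big]+N\,\PP(\mathcal X)\le C\Delta^2(\EE^a\Gamma+N\delta).
\]
The factor $\Delta^2$ cancels against Eq.~\eqref{den}.
\end{proof}

By Lemmas~\ref{var} and \ref{test}, it remains to find a height variable with $\EE^a\Gamma\le C/t_L$.

\subsection{Power-law bound at all temperatures}

The magnetization itself is unsuitable, because it changes at every flip in the bulk. We saturate it locally. Let $\psi(u)=\max(-1,\min(1,2u/m^*))$, and take
\begin{equation}
Y=\frac1{|Q|}\sum_{y\in Q}\psi\big(m_K(y)\big).
\end{equation}
At a typical site $\psi(m_K(y))=\ell(y)$, so $Y$ is a height variable. The value of $\psi$ at a typical site is also unchanged by any single flip. If $b_x\in[0,1]$ is the fraction of sites in $\Lambda_K(x)$ that are not typical, then
\[
|Y(s^x)-Y(s)|\le\frac{4b_x}{m^*|Q|},\qquad\sum_xb_x^2\le\sum_xb_x=\mathcal N .
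\]
Equation~\eqref{count} gives $\EE^a\mathcal N\le CK^2L^2$. Therefore
\begin{equation}
\EE^a\Gamma\le\frac{CK^2L^2}{L^6}\le C\Big(\frac{\ln L}{L}\Big)^4 .
\end{equation}
This proves Theorem~\ref{main} for $T_0\le T<T_{\rm c}$.

\subsection{Exponential bound at low temperatures}

Let $T<T_0$. Put $u_j=+1$ if layer $j$ contains a closed path of plus spins that winds once in the first horizontal direction and not in the second. Put $u_j=-1$ otherwise, and take
\begin{equation}
Y=\frac1{2h+1}\sum_{|j|\le h}u_j .
\end{equation}
In a clean layer, the crossings in (G3) join into closed open paths that wind once in either direction, and their spin is the label of the layer. Paths winding in the two different directions must intersect. Hence $u_j$ equals the label in every clean layer. On $\mathcal L_k$, at most $7w$ layers of the core are not clean, so $|Y-\bar\ell|\le14w/(2h+1)<0.1$. Thus $Y$ is a height variable.

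Suppose that all contours of layer $j$ have fewer than $\lfloor L/4\rfloor$ edges. For any site $x$, the sea contains closed winding paths in both directions that avoid $x$: follow the row and the column at distance $L/2$ from $x$. These paths fix the value of $u_j$ both before and after flipping $x$. Therefore $\Gamma=0$ unless some layer of the core has a contour with at least $\lfloor L/4\rfloor$ edges. Since $\Gamma\le4N$, Eq.~\eqref{Peierls} gives
\begin{equation}
\EE^a\Gamma\le CL^6\,(3{\rm e}^{-2\beta})^{\lfloor L/4\rfloor}\le{\rm e}^{-cL}.
\end{equation}
Here $\delta={\rm e}^{-cL}$ as well, and the proof of Theorem~\ref{main} is complete.

\section{Autocorrelation time on the 1st-PT line}

Set $H=0$. For a reversible dynamics, the longest autocorrelation time in a symmetry sector is measured by the inverse spectral gap,
\begin{equation}
\sup_g\frac{{\rm Var}(g)}{\mathcal E(g)},\qquad\mathcal E(g)=\frac12\sum_x\big\langle q_x\,(g(s^x)-g(s))^2\big\rangle ,
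\end{equation}
where $g$ ranges over the nonconstant functions in that sector. Let $\tau_{\rm even}$ be this quantity for functions with $g(-s)=g(s)$. Let $\tau_+$ be the same quantity, over all functions, for the dynamics restricted to $m\ge0$. Tunneling between the phases contributes to neither.

\begin{theorem}\label{auto}
For $0<T<T_{\rm c}$ and all large even $L$, we have $\tau_{\rm even}\ge ct_L$ and $\tau_+\ge ct_L$.
\end{theorem}
\begin{proof}
Take the function $f$ of Sec.~III, and put $g(s)=\sqrt{f(s)^2+f(-s)^2}$. Then $g$ is even and $\langle g^2\rangle_0=2\langle f^2\rangle_0$. The triangle inequality gives $\mathcal E(g)\le\mathcal D(g)\le2\mathcal D(f)$. Since $g$ is supported in $\Omega$, the Cauchy--Schwarz inequality gives ${\rm Var}(g)\ge[1-\pi_0(\Omega)]\langle g^2\rangle_0$, and $\pi_0(\Omega)\to0$. This proves the first bound.

The set $\{m\ge0\}$ has probability at least $1/2$ and carries at least half of $\langle g^2\rangle_0$. Restricting to it at most doubles $\mathcal E(g)$ and the probability of $\Omega$. The second bound follows in the same way.
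\end{proof}

For $T<T_0$, the bound $\tau_+\ge{\rm e}^{cL}$ establishes the exponentially slow mixing of the restricted dynamics expected in Ref.~\cite{GS}. Theorem~\ref{auto} is compatible with the size-independent autocorrelation time measured in Ref.~\cite{Li}. That time describes the initial decay of the autocorrelation function, to which the very rare slab states contribute little.

\section{Summary and discussion}

In this paper, we have bounded the slowest relaxation of the three-dimensional kinetic Ising model on the whole 1st-PT line. At every $T<T_{\rm c}$, the times $\tau_{\rm tail}$, $\tau_{\max}$ and $\tau_{\rm even}$ are at least $c(L/\ln L)^4$. The bounds on the first two persist for $|H|\le B/L^3$, the regime of the smallest field simulated in Ref.~\cite{Li}. They hold for every single-spin flipping rule with detailed balance.

Dynamic scaling of the equilibration time is thereby restricted. An estimate $P_{\rm rand}(\tau_{\rm eq}>t)\le A_L\exp(-ct/L^z)$ for all $t$ requires $z\ge4$, whatever the prefactor $A_L$. The exponent $3.757$ thus cannot govern the tail of the distribution. For $T<2/\ln3$ the three times are at least ${\rm e}^{cL}$, and no finite exponent can govern it.

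The proof also identifies the slow states. They consist of two ordered phases separated by flat interfaces. By Lemma~\ref{factor} the interfaces decouple, and by translation invariance no part of the window is preferred. Their relative position then changes only through flips near the interfaces or, at low temperature, through the reversal of an entire layer.

Two questions remain open. First, we have not proved matching upper bounds. Heuristically one expects $L^4$ above the roughening temperature and exponential growth below it. Second, we have not shown that the \emph{average} equilibration time after a random start obeys the same lower bounds. The prefactor $2^{-N}$ in Eq.~\eqref{tails} is too small for this purpose. One would need to show that a quench reaches long-lived slab states with sufficiently large probability, as simulations indicate for stripes in two dimensions~\cite{Lip,SKR}. If that probability stays positive as $L\to\infty$, the fitted value $3.757$ would be an effective exponent of finite systems.

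\end{document}
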